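\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Bounded conciseness of arbitrary words]
{Bounded conciseness of arbitrary words and Sylow subgroups of class less than $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Words, conciseness, marginal subgroups, profinite groups, Lie identities}
\subjclass{20F10; 20E18; 20D15; 17B01.}

\begin{abstract}
Let $G$ be a profinite group whose Sylow $p$-subgroups, for every prime $p$, have derived length at most $d$ and nilpotency class at most $\max\{c,p-1\}$. We show that if an arbitrary group-word $w$ takes at most $m$ values in $G$, then the order of $w(G)$ is bounded in terms of $w,c,d$ and $m$. The proof rests on a differential equation that every word satisfies modulo any given term of the derived series. The same equation shows that the infinitely many Lie identities determined by a group law have a finite basis in soluble Lie algebras of any fixed derived length over $\Q$.
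\end{abstract}

\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_k)$ be a nontrivial group-word. We write $G_w$ for the set of its values in a group $G$ and $w(G)$ for the subgroup they generate, taking the closure when $G$ is profinite. The word is \emph{concise} in a class of groups if, within that class, finiteness of $G_w$ implies finiteness of $w(G)$. It is \emph{boundedly concise} if moreover $|w(G)|$ is bounded by a function of $|G_w|$.

P.~Hall asked whether all words are concise. Ivanov \cite{Iv} gave a counterexample, while the answer is positive in linear groups \cite{Me} and in groups all of whose quotients are residually finite \cite{TS}. The central question of the subject is whether all words are concise in residually finite groups or, equivalently, in profinite groups (see \cite{Se}). It has led to the study of strong conciseness, both for words \cite{DKS,HZ} and for sets such as that of coprime commutators \cite{DMS}.

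A word that is concise in the class of all groups is boundedly concise \cite{FM}. Fern\'andez-Alcober and Shumyatsky \cite{FS} conjectured that the same implication holds in residually finite groups. The two problems together ask whether every word is boundedly concise in finite groups. The positive results on this in the literature deal with words of special shape, such as multilinear commutators and words of Engel type \cite{FM,FS,DMS2}. Our main result applies to all words, the restriction being placed on the Sylow subgroups instead.

\begin{theorem}\label{main}
Let $w$ be a word and let $c,d,m$ be positive integers. Let $G$ be a profinite group in which, for every prime $p$, the Sylow $p$-subgroups have derived length at most $d$ and nilpotency class at most $\max\{c,p-1\}$. If $|G_w|\le m$, then $w(G)$ has $(w,c,d,m)$-bounded order.
\end{theorem}

Here and below, a quantity is called $(a,b,\dots)$-bounded if it is finite and has an upper bound depending only on $a,b,\dots$. The group $G$ need not be soluble or pronilpotent, and there is no common bound on the classes of its Sylow subgroups.

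The difficulty in Theorem \ref{main} lies in the large primes. In a $p$-group of class less than $p$ a word map is polynomial, but a priori its degree may be as large as $p-1$, and the polynomial $t^{p-1}$ takes only two values modulo $p$. We show that a fixed word cannot behave in this way.

\begin{theorem}\label{primes}
For every word $w$ and every $d$ there is a constant $C=C(w,d)$ with the following property. Let $G$ be a finite group whose Sylow $p$-subgroups have class less than $p$ and derived length at most $d$. If $p$ divides $|w(G)|$, then $|G_w|\ge p/C$.
\end{theorem}

The order of magnitude is best possible, as the word $[x,y]$ in an extraspecial group shows. The condition on the class holds for all subgroups of $GL_n(p^f)$ with $n\le p$, and the constant does not depend on $n$.

Theorem \ref{primes} is deduced from a statement about arbitrary groups. Recall that a normal subgroup $K$ of $G$ is \emph{marginal} for $w$ if $w(g_1,\dots,g_k)$ depends only on the cosets $g_iK$.

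\begin{theorem}\label{marg}
For every word $w$ and every $d$ there is a constant $C=C(w,d)$ with the following property. Let $G$ be any group and $K$ a finite normal $p$-subgroup of class less than $p$ and derived length at most $d$. If $|G_w|<p/C$, then $K$ is marginal.
\end{theorem}

The method also gives a finite basis theorem. By the Baker--Campbell--Hausdorff formula,
$$\log w(e^{X_1},\dots,e^{X_k})=w_1+w_2+\cdots,$$
where $w_j$ is a homogeneous Lie polynomial of degree $j$ over $\Q$. A torsion-free nilpotent group satisfies the law $w=1$ exactly when its rational Lie algebra satisfies all the identities $w_j=0$.

\begin{theorem}\label{basis}
For every word $w$ and every $d$ there is $n$ such that a Lie algebra over $\Q$ of derived length at most $d$ which satisfies $w_1=\dots=w_n=0$ satisfies $w_j=0$ for all $j$.
\end{theorem}

This would follow from a positive solution of the Specht problem for soluble Lie algebras in characteristic zero. To our knowledge that problem is open; see the survey \cite{Dr} for the known cases, which include Krasil'nikov's theorem on algebras with nilpotent derived subalgebra. Our proof borrows two classical tools from that area: the Magnus embedding, and the use of substitutions to multiply an identity by symmetric polynomials. In place of a Noetherian property, it uses monic differential operators, in the spirit of the closure properties of D-finite functions \cite{St}.

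We stress that the problem for residually finite groups is not settled here, even for soluble groups. The condition on the class is needed for the Lazard correspondence, and we do not know how to remove it. The condition on the derived length would be superfluous in Theorem \ref{primes} if a nontrivial law bounded the derived length of $p$-groups of class less than $p$. It would be interesting to know whether it does.

\section{Preliminaries}

The following result of Jones \cite{Jo} is stated in the form that uses the classification of finite simple groups.

\begin{lemma}\label{jones}
Only finitely many finite nonabelian simple groups satisfy a given nontrivial law.
\end{lemma}

We will use the Mal'cev and Lazard correspondences \cite[Chapter 10]{Kh}. Let $\fk$ be either a nilpotent Lie algebra over $\Q$, or a Lie ring of $p$-power order and class less than $p$. The Baker--Campbell--Hausdorff formula turns $\fk$ into a group $K=\exp\fk$, and every finite $p$-group of class less than $p$ arises in this way. The group and the Lie ring have the same automorphisms, the same derived series and the same lower central series. Conjugation by $\exp a$ is $\exp(\ad a)$. In the finite case, the normal subgroups of $K$ are the ideals of $\fk$.

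Unless another ring is specified, algebras and tensor products are over $\Q$. Let $\g^+=\g\oplus\Q\partial$ be a Lie algebra in which $\g$ is an ideal. An element of the enveloping algebra $U(\g^+)$ is called \emph{monic} if it has the form
$$\partial^n+\sum_{i<n}\sigma_i\partial^i,\qquad \sigma_i\in U(\g).$$
We say that a $\g^+$-module is \emph{integral over $\g$} if each of its elements is annihilated by some monic element.

\begin{lemma}\label{serre}
The class of modules integral over $\g$ is closed under submodules, quotients, extensions and sums. Every finite subset of such a module is annihilated by a single monic element.
\end{lemma}
\begin{proof}
Since $[\partial,U(\g)]\subseteq U(\g)$, a product of monic elements is monic. If $\sigma m$ lies in an integral submodule, choose a monic $\sigma'$ annihilating $\sigma m$; then $\sigma'\sigma m=0$. If $\sigma m_1=0$, choose a monic $\sigma'$ annihilating $\sigma m_2$; then $\sigma'\sigma$ annihilates both $m_1$ and $m_2$. All the assertions follow.
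\end{proof}

\begin{lemma}\label{sym}
Let $B$ be an associative $\Q$-algebra with $1$. The algebra of symmetric tensors in $B^{\otimes a}$ is generated by the elements
$$\widehat e=\sum_{i=1}^a 1\otimes\dots\otimes e\otimes\dots\otimes 1\qquad(e\in B),$$
where $e$ occupies the $i$th position.
\end{lemma}
\begin{proof}
By polarization, the symmetric tensors are spanned by the elements $e^{\otimes a}$. Such an element is the product of the $a$ commuting summands of $\widehat e$. By Newton's formulae it is a polynomial in their power sums $\widehat{e},\widehat{e^2},\dots,\widehat{e^a}$.
\end{proof}

Let $\delta$ be a derivation of an algebra $H$. Suppose that $\delta$ also acts on a right module $X$ and a left module $Y$, satisfying the Leibniz rule. Then $\delta$ acts on the bar complex by the Leibniz rule, and hence on $\Tor^H_*(X,Y)$. This action is natural, so it commutes with the maps in long exact sequences and with change of rings. When $H=U(L)$, $Y=\Q$ and $\delta$ preserves $L$, it is the action induced from the Chevalley--Eilenberg complex $X\otimes\Lambda^*L$. We refer to \cite{We} for the homological algebra.

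\section{A differential equation for words}\label{ode}

Let $F$ be the free group on $x_1,\dots,x_k$. Let $\cL$ be the free Lie algebra on the symbols ${}^uy_i$, where $u\in F$ and $1\le i\le k$, and write $y_i={}^1y_i$. The group $F$ acts on $\cL$ by ${}^v({}^uy_i)={}^{vu}y_i$. Form the skew group algebra $H_0=U(\cL)\rtimes F$, in which ${}^uf=ufu^{-1}$.

The algebra $H_0$ is the free product of $\Q F$ and the free associative algebra on $y_1,\dots,y_k$. Hence, for any $a_i,b_i\in\cL$, it has a unique derivation $\delta$ such that
$$\delta(x_i)=a_ix_i,\qquad \delta(y_i)=b_i\qquad(1\le i\le k).$$
We call these derivations \emph{admissible}. Induction on the length of $u\in F$ shows that $\lambda_\delta(u)=u^{-1}\delta(u)$ lies in $\cL$. For $f\in\cL$ we have
\begin{equation}\label{conj}
\delta({}^uf)={}^u\bigl(\delta f+[\lambda_\delta(u),f]\bigr).
\end{equation}
So admissible derivations preserve $\cL$ and all terms $\cL^{(j)}$ of its derived series, and they form a Lie algebra.

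Let $\cD_j$ consist of the admissible derivations for which all $a_i$ and $b_i$ lie in $\cL^{(j)}$. These are precisely the ones acting as zero on $H_0/\cL^{(j)}H_0$, so $\cD_j$ is an ideal. Define $\partial$ by
$$\partial(x_i)=y_ix_i,\qquad\partial(y_i)=0,$$
and put $\cD=\cD_1$ and $\cD^+=\cD\oplus\Q\partial$. The main work of the paper is the proof of the following statement.

\begin{proposition}\label{key}
For all $d\ge1$ and $b\ge0$, the $\cD^+$-module $(\cL/\cL^{(d)})^{\otimes b}$ is integral over $\cD$.
\end{proposition}

To prepare for an induction on $d$, fix $j\ge1$ and set
$$L=\cL/\cL^{(j)},\qquad A=\cL^{(j)}/\cL^{(j+1)},\qquad U=U(L),\qquad H=U\rtimes F.$$
Thus $H=H_0/J$, where $J=\cL^{(j)}H_0$. The adjoint action of $\cL$ and the action of $F$ make $A$ a left $H$-module. Let $\Delta_0$ and $\Delta$ be the augmentation ideals of $H_0$ and $H$, and put $P=\Delta_0/J\Delta_0$.

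\begin{lemma}\label{magnus}
The left $H$-module $P$ is free on the images $e_1,\dots,e_{2k}$ of the elements $x_i-1$ and $y_i$. There is an exact sequence
\begin{equation}\label{rel}
0\longrightarrow A\longrightarrow P\longrightarrow\Delta\longrightarrow0
\end{equation}
of $H$-modules, compatible with admissible derivations. The endomorphisms of $A$ induced by $\cD_j$ are exactly the restrictions to $A$ of the $H$-linear maps $P\to A$.
\end{lemma}
\begin{proof}
As $H_0$ is a free product, $\Delta_0$ is a free left $H_0$-module on the elements $x_i-1$ and $y_i$. This proves the first assertion.

The kernel of $P\to\Delta$ is $J/J\Delta_0=J\otimes_{H_0}\Q$. Put $U_0=U(\cL^{(j)})$. Since $H_0$ is free over $U_0$, we have $J\cong\cL^{(j)}U_0\otimes_{U_0}H_0$. Therefore
$$J/J\Delta_0\cong\cL^{(j)}U_0\otimes_{U_0}\Q\cong A.$$
This isomorphism is induced by the inclusion $\cL^{(j)}\subseteq J$. It respects the action of $H$ and of the derivations.

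Finally, let $\delta\in\cD_j$. Then $\delta(H_0)\subseteq J$, and so $\delta(hf)\equiv h\delta(f)$ modulo $J\Delta_0$ for $h\in H_0$ and $f\in\Delta_0$. Hence $\delta$ induces an $H$-linear map $P\to J/J\Delta_0=A$. It sends the basis elements to the images of the $a_i$ and $b_i$, which are arbitrary.
\end{proof}

Let $E$ be the space of endomorphisms of $A$ induced by $\cD_j$. By the lemma, $E$ is closed under composition. It is normalized by $\cD^+$, since $\cD_j$ is an ideal.

In the next three lemmas, $\fb$ is a Lie algebra on which $\cD^+$ acts by derivations, and
$$\g=\fb\rtimes\cD,\qquad\g^+=\fb\rtimes\cD^+.$$
We let $\fb$ act as zero on $L$, $H$, $P$ and $A$. We are given a $\g^+$-module $Q$ satisfying the condition
\begin{equation}\label{hyp}
L^{\otimes b}\otimes Q\ \text{ is integral over }\g\text{ for every }b\ge0.
\end{equation}

For $z\in L$, define an operator $\rho(z)$ on $H\otimes\Lambda^qL\otimes Q$ by
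$$\rho(z)(h\otimes\eta\otimes v)=hz\otimes\eta\otimes v+h\otimes[\eta,z]\otimes v.$$
We have $[\delta,\rho(z)]=\rho(\delta z)$ for $\delta\in\g^+$. Letting $z$ act as $-\rho(z)$, we obtain a module for $L\rtimes\g^+$.

\begin{lemma}\label{twist}
For every $q\ge0$, the module $H\otimes\Lambda^qL\otimes Q$ is integral over $L\rtimes\g$.
\end{lemma}
\begin{proof}
The $\g^+$-module $M=U\otimes\Lambda^qL\otimes Q$ is a sum of quotients of modules $L^{\otimes b}\otimes Q$. So it is integral over $\g$ by \eqref{hyp}. For $u\in F$ consider the map
$$\iota_u:M\to H\otimes\Lambda^qL\otimes Q,\qquad m\otimes\eta\otimes v\mapsto mu\otimes u^{-1}\eta u\otimes v.$$
Its image $Uu\otimes\Lambda^qL\otimes Q$ is a submodule, and the whole module is the sum of these images.

Let $\delta\in\g^+$ and write $\lambda=u^{-1}\delta(u)\in L$. Then
$$\delta(mu)=\delta(m)u+mu\lambda,\qquad \delta(u^{-1}\eta u)=u^{-1}\delta(\eta)u+[u^{-1}\eta u,\lambda].$$
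It follows that
$$(\delta-\rho(\lambda))\,\iota_u=\iota_u\,\delta.$$
Take a monic element annihilating a given $m'\in M$. In it, replace every factor $\delta$, including $\partial$, by $\delta-\rho(u^{-1}\delta(u))$. The result is monic over $L\rtimes\g$ and annihilates $\iota_u(m')$. Now apply Lemma \ref{serre}.
\end{proof}

We regard $H\otimes Q$ as a right $H$-module via the first factor.

\begin{lemma}\label{tor}
Let $I$ be a $\g^+$-invariant right submodule of $H\otimes Q$, and let $X=(H\otimes Q)/I$. Then the kernel of $X\otimes_HA\to X\otimes_HP$ is integral over $\g$.
\end{lemma}
\begin{proof}
By Lemma \ref{twist}, the terms of the Chevalley--Eilenberg complex $X\otimes\Lambda^*L$ are integral over $L\rtimes\g$. The differential commutes with $L\rtimes\g^+$, and by Cartan's homotopy formula the operators $\rho(z)$ induce zero on homology. So each $H_q(L,X)$ is integral over $\g$.

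By \eqref{rel}, the kernel in question is $\Tor_1^H(X,\Delta)$. Consider the exact sequence
$$0\longrightarrow HL\longrightarrow\Delta\longrightarrow\Delta/HL\longrightarrow0.$$
The algebra $H$ is free as a right $U$-module, so $HL\cong H\otimes_UUL$ and $\Q F=H/HL\cong H\otimes_U\Q$. The quotient $\Delta/HL$ is the augmentation ideal of $\Q F$, and is therefore isomorphic to $(\Q F)^k$. These isomorphisms commute with $\g^+$; for the last one, note that $\g^+$ acts as zero on $\Q F$. We obtain an exact sequence of $\g^+$-modules
$$H_2(L,X)\longrightarrow\Tor_1^H(X,\Delta)\longrightarrow H_1(L,X)^k.$$
The result follows from Lemma \ref{serre}.
\end{proof}

\begin{lemma}\label{slot}
Let $E$ act on $A\otimes Q$ via the first factor. Then $A\otimes Q$ is integral over $(E\oplus\fb)\rtimes\cD$.
\end{lemma}
\begin{proof}
Write the image of $r\in A\otimes Q$ in $P\otimes Q$ as $\sum_sc_s(r)e_s$, with coefficients $c_s(r)\in H\otimes Q$. For a subspace $N$ of $A\otimes Q$, let $I(N)$ be the right submodule of $H\otimes Q$ generated by the coefficients of all elements of $N$.

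For a right submodule $I$ of $H\otimes Q$, let $IA$ denote the image of $I\otimes_HA$ in $(H\otimes Q)\otimes_HA=A\otimes Q$. The map $P\to A$ with $e_s\mapsto a_s$ sends $r$ to $\sum_sc_s(r)a_s$. Hence Lemma \ref{magnus} gives
\begin{equation}\label{EN}
I(N)A=EN.
\end{equation}
For $\delta\in\g^+$, the Leibniz rule shows that $\delta c_s(r)-c_s(\delta r)$ lies in the right submodule generated by the coefficients of $r$. Consequently
\begin{equation}\label{IN}
\delta I(N)\subseteq I(N+\delta N).
\end{equation}

Now fix $r\in A\otimes Q$ and put $N_l=\sum_{i\le l}U(\g)\partial^ir$. Then $\g N_l\subseteq N_l$ and $\partial N_l\subseteq N_{l+1}$. Let $I_l$ be the smallest $\g$-invariant right submodule of $H\otimes Q$ containing $\partial^ic_s(r)$ for all $s$ and all $i\le l$. We have $\partial I_l\subseteq I_{l+1}$, and \eqref{IN} shows that $I_l\subseteq I(N_l)$.

By Lemma \ref{twist} with $q=0$, a single monic element over $L\rtimes\g$ annihilates all the $c_s(r)$. So $I_{l+1}=I_l$ for some $l$, and $I=I_l$ is $\g^+$-invariant. Put $X=(H\otimes Q)/I$.

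All coefficients of $r$ belong to $I$. Therefore the image of $r$ in $X\otimes_HA=(A\otimes Q)/IA$ maps to zero in $X\otimes_HP$. By Lemma \ref{tor}, there is a monic $\sigma\in U(\g^+)$ with $\sigma r\in IA$. Multiplying on the left by a power of $\partial$, we may assume that $\sigma$ has degree greater than $l$. By \eqref{EN},
$$\sigma r\in I(N_l)A=\sum_{i\le l}E\,U(\g)\,\partial^ir.$$
This is a monic relation for $r$ over $(E\oplus\fb)\rtimes\cD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{conj}, $\partial$ acts as zero on $\cL/\cL'$, which settles the case $d=1$. Assume the result for $d=j$ and keep the notation above. A tensor power of $\cL/\cL^{(j+1)}$ has a finite series of submodules with factors of the form
$$M_{a,b}=A^{\otimes a}\otimes L^{\otimes b}.$$
It suffices to show that each $M_{a,b}$ is integral over $\cD$.

Let $E^a=E\oplus\dots\oplus E$ act on $M_{a,b}$, the $i$th summand acting on the $i$th factor $A$. We claim that $M_{a,b}$ is integral over $E^a\rtimes\cD$ for all $b$. For $a=0$ this is the inductive hypothesis. If it holds for $a-1$, then \eqref{hyp} is satisfied with $\fb=E^{a-1}$ and $Q=M_{a-1,b}$, and Lemma \ref{slot} gives the claim for $a$.

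It remains to pass from $E^a\rtimes\cD$ to $\cD$. The symmetric group $S_a$ permutes the factors $A$ and commutes with $\cD^+$. Given $m\in M_{a,b}$, choose a monic $\sigma$ over $E^a\rtimes\cD$ annihilating $\pi m$ for all $\pi\in S_a$. Let $B=\Q1+E$, an associative algebra of endomorphisms of $A$. As an operator,
$$\sigma=\partial^n+\sum_\alpha T_\alpha\nu_\alpha\partial^{i_\alpha},\qquad T_\alpha\in B^{\otimes a},\quad\nu_\alpha\in U(\cD),\quad i_\alpha<n.$$
The average of the operators $\pi^{-1}\sigma\pi$ annihilates $m$ and has the same form, with all $T_\alpha$ symmetric.

By Lemma \ref{sym}, each $T_\alpha$ is now a polynomial in operators $\widehat e$ with $e\in E$. If $e$ is induced by $\delta\in\cD_j$, then $\delta$ acts as zero on $L$, and so acts on $M_{a,b}$ precisely as $\widehat e$. Since $\cD_j\subseteq\cD$, the averaged operator is induced by a monic element over $\cD$.
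\end{proof}

We now apply this to a word $w\in F$. Its logarithmic derivative
$$V=\partial(w)w^{-1}\in\cL$$
is a sum of elements $\pm{}^uy_i$, one for each letter of $w$. For a subring $R$ of $\Q$, let $\cL_R$ be the $R$-Lie subalgebra of $\cL$ generated by the symbols ${}^uy_i$.

\begin{proposition}\label{equation}
Given $w$ and $d$, there are positive integers $n$ and $N$ with the following property. Put $R=\Z[1/N]$. Modulo $\cL_R^{(d)}$, the element $\partial^nV$ is a finite $R$-linear combination of elements
$$\delta_1\cdots\delta_r\,\partial^iV,\qquad r\ge1,\quad i<n,$$
where each $\delta_s$ is an admissible derivation whose defining elements lie in $\cL_R'$.
\end{proposition}
\begin{proof}
By Proposition \ref{key}, $\partial^nV\equiv\sum_{i<n}\sigma_i\partial^iV$ modulo $\cL^{(d)}$, for some $n\ge1$ and $\sigma_i\in U(\cD)$. Grade $H_0$ by the degree in the $y_i$. Then $V$ and $\partial$ have degree $1$, and $\cD$ is spanned by homogeneous derivations. Taking components of degree $n+1$, we may assume that $\sigma_i$ has degree $n-i>0$. So $\sigma_i$ has no constant term. The resulting relation involves only finitely many denominators, and we take $N$ to be their product.
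\end{proof}

\section{Marginal subgroups}

Fix $w$ and $d$, and let $n$, $N$ and $R$ be as in Proposition \ref{equation}. In this section $G$ is a group with a normal subgroup $K=\exp\fk$ of derived length at most $d$, where either
\begin{itemize}
\item[(a)] $\fk$ is a nilpotent Lie algebra over $\Q$, or
\item[(b)] $\fk$ has $p$-power order and class less than $p$, and $p$ does not divide $N$.
\end{itemize}
Conjugation by $g\in G$ gives an automorphism $\Ad(g)$ of the $R$-Lie algebra $\fk$.

Consider the Lie subring
$$\fm=\fk+\sum_{j\ge1}t^j\gamma_j(\fk)$$
of $\fk[t]$. It is invariant under $G$ and under $\exp(t\ad a)$ for $a\in\fk$. In case (b) its elements have degree less than $p$. So, in both cases, the coefficients of a polynomial in $\fm$ are linear combinations of its values at integers, by interpolation at $0,1,\dots,p-1$ in case (b). In particular, the polynomial is determined by these values.

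A \emph{point} is a tuple $\xi=(g_1,\dots,g_k;z_1,\dots,z_k)\in G^k\times\fk^k$. It determines a homomorphism $\cL_R\to\fk$, written $f\mapsto f(\xi)$, such that
$${}^uy_i\mapsto\Ad(u(g_1,\dots,g_k))z_i.$$
Let $\delta$ be an admissible derivation with defining elements $a_i,b_i\in\cL_R$. For $t\in\Z$, let $\xi^\delta_t$ be the point with coordinates $\exp(ta_i(\xi))g_i$ and $z_i+tb_i(\xi)$.

\begin{lemma}\label{flow}
For $f\in\cL_R$, the function $t\mapsto f(\xi_t^\delta)$ is given by a polynomial in $\fm$ whose linear coefficient is $(\delta f)(\xi)$.
\end{lemma}
\begin{proof}
By the Leibniz rule it suffices to consider $f={}^uy_i$. Then $f(\xi^\delta_t)$ is obtained from $z_i+tb_i(\xi)\in\fm$ by applying a product of operators $\Ad(g_s)^{\pm1}$ and $\exp(\pm t\ad a_s(\xi))$. So it belongs to $\fm$. Induction on the length of $u$ shows that, modulo $t^2$, this product equals
$$\Ad(u(g_1,\dots,g_k))\bigl(1+t\ad\lambda_\delta(u)(\xi)\bigr).$$
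Now compare with \eqref{conj}.
\end{proof}

We abbreviate $\xi^\partial_t$ to $\xi_t$. This point has coordinates $\exp(tz_i)g_i$ and $z_i$, so $(\xi_t)_s=\xi_{t+s}$. Lemma \ref{flow} gives the identity of polynomials
\begin{equation}\label{der}
\frac{d}{dt}f(\xi_t)=(\partial f)(\xi_t).
\end{equation}
Define
$$\Omega_\xi(t)=w\bigl(\exp(tz_1)g_1,\dots,\exp(tz_k)g_k\bigr)\,w(g_1,\dots,g_k)^{-1}\in K.$$
This is a product of factors $\exp(\pm t\,({}^uy_i)(\xi))$, corresponding to the summands of $V$. By the Baker--Campbell--Hausdorff formula, $\log\Omega_\xi(t)$ is a polynomial in $\fm$ with constant term $0$ and linear coefficient $V(\xi)$. Moreover,
\begin{equation}\label{cocycle}
\Omega_\xi(t+s)=\Omega_{\xi_t}(s)\,\Omega_\xi(t).
\end{equation}

\begin{proposition}\label{degree}
If $K'$ is marginal, then for every point $\xi$ the polynomial $V(\xi_t)$ has degree less than $n$.
\end{proposition}
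\begin{proof}
Call two points equivalent if their coordinates agree modulo $K'$ and $\fk'$, respectively. Call $f\in\cL_R$ \emph{invariant} if it takes equal values at equivalent points.

If $\xi$ and $\xi'$ are equivalent, so are $\xi_t$ and $\xi'_t$. Since $K'$ is marginal, it follows that $\Omega_\xi=\Omega_{\xi'}$. Comparing linear coefficients, we see that $V$ is invariant. By Lemma \ref{flow}, if $f$ is invariant then so is $\partial f$. Thus all the $\partial^iV$ are invariant.

Suppose that the defining elements of $\delta$ lie in $\cL_R'$. Then $\xi_t^\delta$ is equivalent to $\xi$. So, for invariant $f$, the polynomial $f(\xi^\delta_t)$ is constant, and $\delta f$ vanishes at every point. In particular $\delta f$ is again invariant.

Hence all the elements $\delta_1\cdots\delta_r\partial^iV$ in Proposition \ref{equation} vanish at every point. So does $\cL_R^{(d)}$, and therefore so does $\partial^nV$. By \eqref{der}, the $n$th derivative of $V(\xi_t)$ is zero. This proves the proposition, since in case (b) the polynomial has degree less than $p$.
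\end{proof}

\begin{proof}[Proof of Theorem \ref{marg}]
Take $C=\max\{n,N\}$. As $1\le|G_w|<p/C$, the prime $p$ does not divide $N$. Suppose that $K$ is not marginal. Replacing $K$ by the last non-marginal term of its derived series, we may assume that $K'$ is marginal. There is a point $\xi$ with $\Omega_\xi(1)\ne1$.

Choose a chief series $K=K_0>K_1>\dots>1$ of the $p$-group $K$. Let $j$ be the largest index such that $\Omega_\xi(t)\in K_j$ for all $t\in\Z$. The coefficients of $\log\Omega_\xi(t)$ lie in $K_j$. Reducing them modulo $K_{j+1}$, we get a nonconstant polynomial $\phi$ over $K_j/K_{j+1}\cong\mathbb F_p$, of degree less than $p$.

By \eqref{cocycle}, for all integers $s,t$ we have $\Omega_{\xi_t}(s)\in K_j$ and
$$\phi(t+s)-\phi(t)\equiv\log\Omega_{\xi_t}(s)\pmod{K_{j+1}}.$$
Comparing the coefficients of $s$ gives $\phi'(t)\equiv V(\xi_t)$. By Proposition \ref{degree}, $\phi$ has degree at most $n$. So $\phi$ takes at least $p/n$ values. Distinct values of $\Omega_\xi$ come from distinct $w$-values, and hence $|G_w|\ge p/n$. This is a contradiction.
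\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $n$ be as above. It is enough to show that, for $j>n$, the identity $w_j=0$ follows from $w_1=\dots=w_{j-1}=0$ in Lie algebras of derived length at most $d$.

The free algebra on $X_1,\dots,X_k$ in the variety defined by these conditions is graded. So it suffices to prove that $w_j(X_1,\dots,X_k)=0$ in its largest quotient $\fk$ of class at most $j$. In the group $G=K=\exp\fk$ we have
$$w(\exp z_1,\dots,\exp z_k)=\exp w_j(z_1,\dots,z_k)$$
for all $z_i\in\fk$. The right-hand side is central and depends only on the $z_i$ modulo $\fk'$. Thus $K'$ is marginal.

Take $\xi=(1,\dots,1;X_1,\dots,X_k)$. Then
$$\log\Omega_{\xi_t}(s)=\bigl((t+s)^j-t^j\bigr)w_j(X_1,\dots,X_k),$$
and so $V(\xi_t)=jt^{j-1}w_j(X_1,\dots,X_k)$. Since $j-1\ge n$, Proposition \ref{degree} shows that $w_j(X_1,\dots,X_k)=0$.
\end{proof}

\section{Bounded conciseness}

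Throughout this section we use the fact that $w$ takes no more values in a section of $G$ than in $G$. The hypotheses on Sylow subgroups also pass to sections.

\begin{proof}[Proof of Theorem \ref{primes}]
Choose $C$ at least as large as the constant in Theorem \ref{marg} and as the orders of all finite nonabelian simple groups satisfying $w=1$. This is possible by Lemma \ref{jones}. Let $G$ be a counterexample of minimal order. Thus $p$ divides $|w(G)|$ and $|G_w|<p/C$; in particular $p>C$. By minimality, $O_{p'}(G)=1$.

By Theorem \ref{marg}, the subgroup $P=O_p(G)$ is marginal. If $G=PH$ for a subgroup $H$, then $w(H)=w(G)$, and so $H=G$. Hence $P\le\Phi(G)$. In particular $P\ne G$. Let $M/P$ be a minimal normal subgroup of $G/P$. It is not a $p$-group.

Suppose that $M/P$ is a $p'$-group. By the Schur--Zassenhaus theorem, $P$ has a complement $T$ in $M$, unique up to conjugacy. The Frattini argument gives $G=PN_G(T)$, so $T$ is normal in $G$. This contradicts $O_{p'}(G)=1$.

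Therefore $M/P$ is a direct power of a nonabelian simple group $S$ of order divisible by $p$. As $|S|\ge p>C$, the word $w$ has a nontrivial value in $S$. The group $S$ acts faithfully on the conjugacy class of this value, so the class has at least $p$ elements. Thus $|G_w|\ge p$, a contradiction.
\end{proof}

For small primes the class of the Sylow subgroups is bounded, and the following lemma reduces the problem to groups with a normal Sylow subgroup.

\begin{lemma}\label{small}
Let $G$ be a finite group whose Sylow $p$-subgroups have class at most $c$ and whose nonabelian composition factors have order at most $b$. Then the Sylow $p$-subgroups of $K=O^p(O^{p'}(G))$ have $(b,c,p)$-bounded exponent.
\end{lemma}
\begin{proof}
We may assume that $O_{p'}(G)=1$. The generalized Fitting subgroup of $G$ is then $PE$, where $P=O_p(G)$ and $E$ is the layer. Every simple factor of $\bar E=E/Z(E)$ has order divisible by $p$.

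We first find a bounded power $e$ of $p$ such that $x^e\in P$ for all $p$-elements $x$. Let $S$ be a Sylow $p$-subgroup containing $x$. Suppose that $x$ has an orbit of length $l$ on the simple factors of $\bar E$. Take a nontrivial element $s$ of the image of $S\cap E$ lying in one of these factors. The commutator $[s,x,\dots,x]$ of weight $l$ is nontrivial, so $l\le c$. As the factors have order at most $b$, a bounded power of $x$ centralizes $\bar E$. Further, $(x-1)^c=0$ on $P/\Phi(P)$. So there is a bounded power $e$ of $p$, independent of $x$, such that $x^e$ lies in the normal subgroup
$$D=C_G(\bar E)\cap C_G(P/\Phi(P)).$$
A $p'$-element of $D$ centralizes both $P$ and $E$. It therefore lies in $Z(PE)\le P$ and is trivial. Hence $D\le P$, as required.

Next we bound the exponent of $[P,K]$. Let $B$ be a lower central factor of $P$. A $p$-element $x$ satisfies $(x-1)^c=0$ and $x^e=1$ on $B$. The second relation shows that $e(x-1)$ is a multiple of $(x-1)^2$, and it follows that $e^c(x-1)=0$ on $B$. Thus $e^c(y-1)=0$ on $B$ for every $y\in O^{p'}(G)$.

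Let $y\in O^{p'}(G)$ be a $p'$-element and put $T=[P,y]$. By coprime action, $y-1$ is invertible on $T/T'$. This group has a $y$-invariant series of length at most $c$ whose factors are sections of the groups $B$. So its exponent divides $e^{c^2}$, and $T$ has bounded exponent. The subgroup $K$ is generated by such elements $y$. Hence $[P,K]$ is generated by elements of bounded order. Being nilpotent of class at most $c$, it has bounded exponent.

Finally, work in $\bar K=K/[P,K]$. The image $Z$ of $P\cap K$ is central. If $\bar S$ is a Sylow $p$-subgroup of $\bar K$, then $\bar S/Z$ has exponent dividing $e$. Since $\bar K$ has no nontrivial $p$-quotient, the transfer to $\bar S/\bar S'$ is trivial, and so $Z\le\bar S'$. All $e$th powers in $\bar S$ are central, so $\gamma_i(\bar S)/\gamma_{i+1}(\bar S)$ has exponent dividing $e$ for $i\ge2$. It follows that $\bar S$ has exponent dividing $e^c$.
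\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to obtain a uniform bound for the finite continuous quotients of $G$, so we assume that $G$ is finite. Here ``bounded'' means $(w,c,d,m)$-bounded.

Put $W=w(G)$. Since $G$ permutes $G_w$ by conjugation, $|W:Z(W)|\le m!$. By Schur's theorem, $W'$ has bounded order. Factoring it out, we may assume that $W$ is abelian. It has at most $m$ generators, so it remains to bound its exponent.

By Theorem \ref{primes}, every prime divisor $p$ of $|W|$ satisfies $p\le\max\{c,Cm\}$. Fix such a prime. Factoring out $O_{p'}(W)$, we may assume that $W$ is a $p$-group. The Sylow $p$-subgroups of $G$ have class at most the bounded number $c_1=\max\{c,p-1\}$.

The nonabelian composition factors of $G$ occur in $G/W$, so they have bounded order by Lemma \ref{jones}. Let $K$ be as in Lemma \ref{small}. Then $W\cap K$ has bounded exponent, and we may pass to $G/K$. Now $G=P\rtimes H$, where $P$ is a normal Sylow $p$-subgroup. Note that $w(H)\le W\cap H=1$.

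Take any $g_1,\dots,g_k\in G$ and write $g_i=y_ih_i$, with $y_i\in P$ and $h_i\in H$. Consider
$$f(t)=w(y_1^th_1,\dots,y_k^th_k)\in W\qquad(t\ge0).$$
Since $w(h_1,\dots,h_k)=1$, this is a product of $t$th powers of fixed elements of $P$. By the Hall--Petresco formula,
$$f(t)=a_1^{t}a_2^{\binom t2}\cdots a_{c_1}^{\binom t{c_1}}$$
for suitable $a_i\in P$. Substituting $t=1,2,\dots$ in turn shows that all the $a_i$ lie in $W$. In additive notation, $c_1!f$ is therefore a polynomial of degree at most $c_1$ with coefficients in $W$.

The function $f$ takes at most $m$ values. So it takes one of them at $c_1+1$ distinct integers between $0$ and $c_1m$. The Vandermonde determinant $\nu$ of these integers is nonzero and bounded, and $\nu c_1!f$ is constant. As $f(0)=0$, the order of $f(1)=w(g_1,\dots,g_k)$ divides $\nu c_1!$. Thus all $w$-values have bounded order, and $W$ has bounded exponent.
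\end{proof}

\end{document}
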